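\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Rationally smooth Schubert varieties and the $K(\pi,1)$ problem]{Rationally smooth Schubert varieties, glued arrangements, and the $K(\pi,1)$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
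We solve the $K(\pi,1)$ problem for the inversion arrangements of rationally smooth elements of finite Weyl groups. The complement is aspherical if and only if the element avoids a single pattern of type $E_6$. The proof rests on a combinatorial obstruction that applies to every complex arrangement: if a $K(\pi,1)$ arrangement is the union of two flats, then every subset meeting each of them in a flat is itself a flat. The same obstruction decides when two arbitrary arrangements glued in rank at most two form a $K(\pi,1)$ arrangement. It also classifies the aspherical trees of Coxeter arrangements, with an application to Coxeter groups of infinite type.
\end{abstract}
\maketitle

\section{Introduction}

A complex hyperplane arrangement is said to be $K(\pi,1)$ if its complement is aspherical. The arrangement of a finite Coxeter group is free, and by the work of Brieskorn and Deligne it is also $K(\pi,1)$ \cite{Br73,De72}. Saito asked whether the first property always implies the second, and Edelman and Reiner showed that it does not \cite{ER95}. Deciding asphericity remains difficult even for subarrangements of Weyl arrangements; see \cite{AR19} for those coming from root ideals.

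Schubert varieties supply another natural family of subarrangements. Each element $w$ of a finite Weyl group has an inversion arrangement $\mcI(w)$, and the longest element gives the whole Weyl arrangement. Slofstra \cite{Sl15} proved that if the Schubert variety $X(w)$ is rationally smooth, then $\mcI(w)$ is inductively free, with coexponents that can be read from the Betti numbers of $X(w)$. So the algebraic half of the classical theory carries over to all rationally smooth elements. This paper determines how far the topological half carries over. We show that for rationally smooth $w$, the arrangement $\mcI(w)$ is $K(\pi,1)$ unless $w$ contains one particular pattern of type $E_6$, in which case it never is.

The positive direction follows from Slofstra's structure theory and known fibration theorems. The new work concerns the elements for which that theory gives no fibration. Their inversion arrangements consist of two Coxeter arrangements glued along a third, and we study such gluings in general. If an arrangement is the union of two flats, then its fundamental group is a fibre product. This fibre product contains a free abelian group for each chain in the fibre product of the two lattices of flats. When the complement is aspherical, the chains cannot be longer than the rank, and this is a strong condition on the lattice.

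The condition is sharp in two broad settings. The first is the gluing of two arbitrary $K(\pi,1)$ arrangements in rank at most two. The second is the gluing of any number of Coxeter arrangements along a tree. A tree of braid arrangements is the arrangement of a chordal graph, which is always $K(\pi,1)$. We show that a tree of Coxeter arrangements, glued along irreducible flats of rank at least two, is $K(\pi,1)$ only if it is a tower of linear fibrations over one of its pieces.

Using a large abelian subgroup to rule out asphericity is a classical idea; it underlies the simple triangle test of Falk and Randell \cite{FR87}. The tori attached to chains of flats are also standard (see \cite{DSY16}). Gluing along a modular flat is treated by Falk and Proudfoot \cite{FP02}, and maps from an arrangement group to products of the groups of its flats are studied in \cite{CFR20}. What we add is the treatment of gluings that are not modular on either side. We do not decide asphericity for all singular Schubert varieties, or for gluings of arbitrary rank; see Section \ref{S:further}.

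\subsection{Organization}
Section \ref{S:background} fixes notation and lists the results we quote, and Section \ref{S:main} states the theorems. The general obstruction is proved in Section \ref{S:glue}. Section \ref{S:critical} examines it for Coxeter arrangements, and Section \ref{S:proof} completes the classifications. Section \ref{S:further} lists open problems.

\section{Background and notation}\label{S:background}

\subsection{Hyperplane arrangements}\label{SS:arr}
We regard an arrangement $\mcA$ as a finite set of nonzero linear forms on a complex vector space, each taken up to a scalar. For $X\subseteq\mcA$, write $\spn{X}$ for its span and $r(X)=\dim\spn{X}$ for its rank. We call $X$ a \emph{flat} if $X=\mcA\cap\spn{X}$. Thus a flat is a subarrangement, namely a localization of $\mcA$. A flat $T$ is \emph{modular} if $\spn{X}\cap\spn{T}=\spn{X\cap T}$ for all flats $X$. Flats of rank at most one are always modular. A \emph{coatom} is a flat of rank $r(\mcA)-1$.

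Let $\mcM(\mcA)$ be the complement of the hyperplanes in $\spn{\mcA}^*$. Enlarging the ambient space does not change its homotopy type. Winding numbers identify $H_1(\mcM(\mcA))$ with $\Z^{\mcA}$. We use the following facts.
\begin{enumerate}[label=(f.\arabic*)]
\item\label{f:dim} $\mcM(\mcA)$ is homotopy equivalent to a complex of dimension $r(\mcA)$ \cite{OT92}. So if $\mcA$ is $K(\pi,1)$, its fundamental group does not contain $\Z^{r(\mcA)+1}$.
\item\label{f:local} A flat $X$ of a $K(\pi,1)$ arrangement is $K(\pi,1)$. Indeed, a small ball around a general point of the common kernel of $X$ exhibits $\mcM(X)$ as a homotopy retract of $\mcM(\mcA)$.
\item\label{f:bundle} If $T$ is modular, then $\mcM(\mcA)\to\mcM(T)$ is a fibre bundle with connected fibre \cite{FP02}. If $T$ is also a coatom, the fibre is $\C$ with finitely many points removed \cite{Te86}.
\item\label{f:coatom} The Poincar\'e polynomial of a modular flat divides that of $\mcA$ \cite{St71}. A coatom $T$ is modular if and only if $\spn{\alpha,\beta}$ contains an element of $T$ for all distinct $\alpha,\beta\in\mcA\setminus T$ \cite[Lemma 6.2]{Sl15}.
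\item\label{f:cox} Coxeter arrangements are $K(\pi,1)$ \cite{De72}. An irreducible Coxeter arrangement of rank at least three with a modular flat of rank two has type $A$ or $B$ \cite{HR14}.
\end{enumerate}
Here a \emph{Coxeter arrangement} is one that is linearly isomorphic to the complexified root system of a finite Coxeter group. Its flats are the parabolic subsystems.

\subsection{Inversion arrangements and patterns}
Let $(W,S)$ be a Coxeter system with root system $R$, positive roots $R^+$ and simple roots $\alpha_s$. For $J\subseteq S$, let $V_J$ be the span of the corresponding simple roots and $R_J=R\cap V_J$. If $W_J$ is finite, let $w_J$ be its longest element. The \emph{inversion arrangement} of $w$ is
\[
\mcI(w)=R^+\setminus wR^+ .
\]
It spans $V_{S(w)}$, where $S(w)$ is the support of $w$, and it is linearly isomorphic to $\mcI(w^{-1})$. The element $w$ is \emph{rationally smooth} if $P_w(q)=\sum_{x\le w}q^{\ell(x)}$ is palindromic.

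Suppose $W$ is a finite Weyl group. Following \cite{BP05}, we say that $w$ \emph{contains the pattern} $(w',R')$ if there is a subspace $U$ and an isomorphism $R\cap U\cong R'$ taking the pair of positive systems $(R^+\cap U,\,wR^+\cap U)$ to $(R'^+,w'R'^+)$. Otherwise $w$ \emph{avoids} the pattern. If $w$ contains $(w',R')$, then $\mcI(w')$ is isomorphic to a flat of $\mcI(w)$, and all flats arise in this way. Containment is transitive, and patterns of rationally smooth elements are rationally smooth \cite{BP05}.

\subsection{Chain Billey--Postnikov decompositions}\label{SS:bp}
Write $w=uv$ with $u\in W_J$ and $v$ in the set ${}^JW$ of minimal right coset representatives. This is a \emph{left Billey--Postnikov (BP) decomposition} if every element of $S(v)\cap J$ is a right descent of $u$. In any Coxeter group, it is equivalent to ask that $P_w$ be the product of $P_u$ and the length generating function of $[e,v]\cap{}^JW$ \cite{RS16}. It is a \emph{chain} BP decomposition if moreover $v\neq e$ and $[e,v]\cap{}^JW$ is a chain. Right decompositions $w=vu$ are obtained by taking inverses.

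Number the Dynkin diagram of $E_8$ so that $2,3,\ldots,8$ is a path and $1$ is joined to $4$. Put $S_k=\{s_1,\ldots,s_k\}$ and $J_k=S_k\setminus\{s_2\}$, and define
\[
w_{kl}=w_{S_l}\,w_{J_l}\,w_{J_k},\qquad 5\le l<k\le 8 .
\]

\begin{thm}[{\cite[Theorems 3.9 and 4.3]{Sl15}}]\label{T:slofstra}
Let $W$ be a finite Weyl group.
\begin{enumerate}[(a)]
\item If $w=uv$ is a left chain BP decomposition, then $\mcI(u)$ is a modular coatom of $\mcI(w)$.
\item If $w$ is rationally smooth, has connected support, and has no left or right chain BP decomposition, then $w$ is the longest element of a parabolic subgroup or one of the elements $w_{kl}^{\pm1}$.
\end{enumerate}
\end{thm}

\section{Main results}\label{S:main}

\begin{defn}
An element $w$ \emph{reduces to a longest element} if either $w=w_J$ for some $J\subseteq S$, or $w$ has a chain BP decomposition $w=uv$ or $w=vu$ in which $u$ reduces to a longest element.
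\end{defn}

\begin{thm}\label{T:main}
Let $w$ be a rationally smooth element of a finite Weyl group. The following are equivalent:
\begin{enumerate}[(a)]
\item $\mcI(w)$ is $K(\pi,1)$.
\item $w$ avoids the pattern $(w_{65},E_6)$.
\item $w$ reduces to a longest element.
\end{enumerate}
\end{thm}

In particular, $\mcI(w)$ is $K(\pi,1)$ for every rationally smooth $w$ if $W$ has no factor of type $E$. The implication from (a) to (b) comes from a theorem about arbitrary complex arrangements.

\begin{defn}
Suppose $\mcA=\mcA_1\cup\mcA_2$, where $\mcA_1$ and $\mcA_2$ are flats. A subset $X\subseteq\mcA$ is \emph{glued} if $X\cap\mcA_1$ and $X\cap\mcA_2$ are both flats.
\end{defn}

\begin{thm}\label{T:glue}
Suppose $\mcA=\mcA_1\cup\mcA_2$ is a union of two flats, and let $T=\mcA_1\cap\mcA_2$.
\begin{enumerate}[(a)]
\item The projections induce an isomorphism
\[
\pi_1\mcM(\mcA)\;\cong\;\pi_1\mcM(\mcA_1)\times_{\pi_1\mcM(T)}\pi_1\mcM(\mcA_2).
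\]
\item If $\emptyset\neq X_1\subsetneq\cdots\subsetneq X_m=\mcA$ are glued sets, then $\pi_1\mcM(\mcA)$ contains $\Z^m$.
\item If $\mcA$ is $K(\pi,1)$, then every glued set is a flat.
\end{enumerate}
\end{thm}

\begin{example}\label{Ex:E6}
We will see in Section \ref{S:proof} that $\mcI(w_{65})$ is isomorphic to the union of the two standard subsystems of type $D_5$ in $E_6$. In suitable coordinates $x_1,\ldots,x_4,y,z$, these are
\[
\mcA_1=T\cup\{y\pm x_i\},\qquad
\mcA_2=T\cup\{z+\tfrac12(\pm x_1\pm x_2\pm x_3\pm x_4)\},
\]
where $T=\{x_i\pm x_j\}$ and the number of minus signs in the last set is even. Let $F=\{x_i-x_j: i<j\le3\}$ and $\sigma=\frac12(x_1+x_2+x_3+x_4)$. Start with $\{x_1-x_2\}\subset F$. Then add $y-x_4$, $y+x_4$, $z-\sigma$ and $z+\sigma$ one at a time, and finish with the whole arrangement. This is a chain of seven glued sets, so the fundamental group contains $\Z^7$, although the rank is six.

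This arrangement has $28$ hyperplanes and is inductively free with coexponents $1,4,4,5,7,7$ \cite{Sl15}. By Theorem \ref{T:main}, all of its proper flats are $K(\pi,1)$.
\end{example}

For gluings of small rank, Theorem \ref{T:glue} leads to a complete answer.

\begin{thm}\label{T:ranktwo}
Suppose $\mcA=\mcA_1\cup\mcA_2$ is a union of two flats, and that $\spn{\mcA_1}\cap\spn{\mcA_2}$ has dimension at most two. Let $T=\mcA_1\cap\mcA_2$. Then $\mcA$ is $K(\pi,1)$ if and only if:
\begin{enumerate}[(a)]
\item $\mcA_1$ and $\mcA_2$ are $K(\pi,1)$,
\item $T$ spans $\spn{\mcA_1}\cap\spn{\mcA_2}$, and
\item $T$ is modular in $\mcA_1$ or in $\mcA_2$.
\end{enumerate}
\end{thm}

For example, if an arrangement of rank four is the union of two proper flats, then its $K(\pi,1)$ problem reduces to rank three. When the pieces are Coxeter arrangements, we can allow any number of them and remove the bound on the rank.

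\begin{defn}\label{D:tree}
A \emph{tree of Coxeter arrangements} is an arrangement $\mcA=\bigcup_v\mcB_v$, where $v$ runs over the vertices of a finite tree, such that:
\begin{enumerate}[(a)]
\item each $\mcB_v$ is a flat of $\mcA$ and an irreducible Coxeter arrangement,
\item for each edge $e=uv$, the flat $T_e=\mcB_u\cap\mcB_v$ is irreducible, has rank at least two, and differs from $\mcB_u$ and $\mcB_v$, and
\item $r(\mcA)=\sum_v r(\mcB_v)-\sum_e r(T_e)$.
\end{enumerate}
If $T$ is a flat of a Coxeter arrangement $\mcB$, we call the pair $(T,\mcB)$ \emph{fibred} if its types are $(A_k,A_n)$ or $(B_k,B_n)$.
\end{defn}

Gluings of rank zero or one are left out only because Theorem \ref{T:ranktwo} shows that they impose no condition.

\begin{thm}\label{T:tree}
For a tree of Coxeter arrangements $\mcA$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\mcA$ is $K(\pi,1)$.
\item $\pi_1\mcM(\mcA)$ does not contain $\Z^{r(\mcA)+1}$.
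\item There is a vertex $o$ such that $(T_e,\mcB_v)$ is fibred for every $v\neq o$, where $e$ is the edge leading from $v$ towards $o$.
\end{enumerate}
\end{thm}

Such trees occur as inversion arrangements in Coxeter groups of any type. Let $I_1,\ldots,I_m\subseteq S$ be connected subsets generating finite groups. Assume for each $j<m$ that $K_j=I_j\cap I_{j+1}$ is connected, has at least two elements, differs from $I_j$ and $I_{j+1}$, and equals $(I_1\cup\cdots\cup I_j)\cap I_{j+1}$.

\begin{cor}\label{C:infinite}
Let $W$ be an arbitrary Coxeter group, and let $I_1,\ldots,I_m$ be as above. Then
\[
w=w_{I_1}\,(w_{K_1}w_{I_2})\cdots(w_{K_{m-1}}w_{I_m})
\]
is rationally smooth. The arrangement $\mcI(w)$ is $K(\pi,1)$ if and only if there is an index $o$ such that $(R_{K_j},R_{I_j})$ is fibred for all $j<o$ and $(R_{K_{j-1}},R_{I_j})$ is fibred for all $j>o$.
\end{cor}

\begin{example}
In affine type $\widetilde C_3$, take $I_1$ and $I_2$ to be the two subdiagrams of type $B_3$. They meet in a subdiagram of type $A_2$, and neither pair is fibred. This gives a rationally smooth element of length $15$ whose inversion arrangement has rank four and whose fundamental group contains $\Z^5$.
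\end{example}

\section{Arrangements covered by two flats}\label{S:glue}

Throughout this section, $\mcA=\mcA_1\cup\mcA_2$ is a union of two flats and $T=\mcA_1\cap\mcA_2$. Choose a decomposition $\spn{\mcA}^*=V_0\oplus Y_1\oplus Y_2$ in which $\spn{\mcA_1}$ consists of the forms vanishing on $Y_2$, and $\spn{\mcA_2}$ consists of those vanishing on $Y_1$. Let $M_i\subseteq V_0\oplus Y_i$ be the complement of $\mcA_i$, and let $M_0\subseteq V_0$ be the complement of $T$. Then
\begin{equation}\label{E:fibre}
M:=\mcM(\mcA)=M_1\times_{M_0}M_2 .
\end{equation}
Since $\mcA_1$ and $\mcA_2$ are flats, a form in $\mcA_i\setminus T$ does not vanish identically on $Y_i$. Therefore the fibre $\Phi_i(x)\subseteq Y_i$ of $M_i\to M_0$ over any point $x$ is the complement of finitely many affine hyperplanes. In particular it is nonempty and connected. Write $G=\pi_1M$ and $G_i=\pi_1M_i$.

\begin{proof}[Proof of Theorem \ref{T:glue}(a)]
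By a lemma of Nori \cite[Lemma 1.5(C)]{No83}, a smooth surjective morphism $E\to B$ of smooth connected complex varieties with connected general fibre $\Phi$ gives an exact sequence $\pi_1\Phi\to\pi_1E\to\pi_1B\to1$. This applies to the maps from $M$, $M_1$ and $M_2$ to $M_0$. Choose the base point over a general $x\in M_0$, and write $\Phi_i=\Phi_i(x)$.

The kernel $N$ of $G\to G_0$ is the image of $\pi_1\Phi_1\times\pi_1\Phi_2$, and the kernel $N_i$ of $G_i\to G_0$ is the image of $\pi_1\Phi_i$. Thus $N$ maps onto $N_1\times N_2$. Since $G$ maps onto $G_0$, the map $G\to G_1\times_{G_0}G_2$ is surjective.

An element of its kernel lies in $N$. It is therefore represented by a pair of loops $\gamma_i$ in $\Phi_i$, with $\gamma_i$ null-homotopic in $M_i$. By symmetry it suffices to show that the loop $(\gamma_1,\mathrm{const})$ is null-homotopic in $M$. Let $h:D^2\to M_1$ be a disc bounding $\gamma_1$, and let $h_0$ be its projection to $M_0$. Choose $y\in Y_2$ on which no form of $\mcA_2\setminus T$ vanishes. As $D^2$ is compact, we can multiply $y$ by a large scalar so that $y\in\Phi_2(h_0(p))$ for all $p\in D^2$. Then $(h,y)$ is a disc in $M$ bounding $(\gamma_1,y)$. This loop is freely homotopic to $(\gamma_1,\mathrm{const})$ because $\Phi_2$ is connected.
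\end{proof}

We next recall the torus attached to a chain of flats. Let $\mcB$ be an arrangement in a space $V$, and let
\[
\emptyset=X_0\subseteq X_1\subseteq\cdots\subseteq X_m=\mcB
\]
be flats, with repetitions allowed. Call vectors $v_0,\ldots,v_{m-1}\in V$ \emph{adapted} to the chain if $X_j$ is exactly the set of forms in $\mcB$ that vanish at $v_j$. For adapted vectors and $\epsilon>0$, define
\begin{equation}\label{E:torus}
\phi(t_1,\ldots,t_m)=\sum_{j=1}^m\epsilon^{m-j}\,t_jt_{j+1}\cdots t_m\,v_{j-1},\qquad |t_j|=1 .
\end{equation}

\begin{lemma}\label{L:torus}
For small $\epsilon$, the map $\phi$ takes values in the complement of $\mcB$, and its free homotopy class depends only on the chain. The class of the $j$th circle in $\Z^{\mcB}$ is the indicator vector of $X_j$.
\end{lemma}
\begin{proof}
If $\alpha\in X_i\setminus X_{i-1}$, then $\alpha(v_{i-1})\neq0$ and
\[
\alpha(\phi(t))=\epsilon^{m-i}\,t_i\cdots t_m\,\bigl(\alpha(v_{i-1})+O(\epsilon)\bigr).
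\]
So $\alpha\circ\phi$ does not vanish. It has winding number one along the $j$th circle if $j\ge i$, and zero otherwise. Each $v_j$ ranges over a connected set, namely a complex subspace with finitely many hyperplanes removed. One small $\epsilon$ works along a whole path of adapted vectors, so the homotopy class is independent of the choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:glue}(b) and (c)]
For $i=1,2$, the sets $X_j\cap\mcA_i$ form a chain of flats of $\mcA_i$. Lemma \ref{L:torus} gives a homomorphism $\phi_i:\Z^m\to G_i$, well defined up to conjugation. Vectors adapted to this chain project to vectors in $V_0$ adapted to the chain $(X_j\cap T)_j$, and formula \eqref{E:torus} commutes with the projection. So the two composites $\Z^m\to G_i\to G_0$ are conjugate. Since $G_2\to G_0$ is surjective, we can conjugate $\phi_2$ to make them equal.

By part (a), we obtain a homomorphism $\Z^m\to G$. The class in $\Z^{\mcA}$ of the $j$th generator restricts on each $\mcA_i$ to the indicator vector of $X_j\cap\mcA_i$, so it is the indicator vector of $X_j$. These $m$ vectors are linearly independent. Hence the homomorphism is injective, which proves (b).

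For (c), suppose $X$ is glued but is not a flat, and let $\alpha_1,\ldots,\alpha_k\in X$ be a basis of $\spn{X}$. The sets $X\cap\spn{\alpha_1,\ldots,\alpha_j}$ form a strictly increasing chain of $k$ glued sets ending at $X$. Continue it with the flat $\mcA\cap\spn{X}$, and then with flats of ranks $k+1,\ldots,r(\mcA)$. The resulting chain has $r(\mcA)+1$ terms. By (b) and \ref{f:dim}, the arrangement is not $K(\pi,1)$.
\end{proof}

To find long chains, we look for a failure of modularity that happens in the same place on both sides.

\begin{defn}
Let $T$ be a flat of an arrangement $\mcB$, and let $F$ be a flat of corank two in $T$. We say that $F$ is \emph{critical in $\mcB$} if there is a flat $X$ of $\mcB$ with
\[
X\cap T=F\qquad\text{and}\qquad\spn{X}\cap\spn{T}\neq\spn{F}.
\]
\end{defn}

Since such an $X$ does not contain $T$, the space $\spn{X}\cap\spn{T}$ is a hyperplane in $\spn{T}$. Thus $r(X\cup T)=r(X)+1$. A flat that is critical in $\mcB$ remains critical in any arrangement having $\mcB$ as a flat. When $r(T)=2$, the empty flat is critical exactly when $T$ is not modular.

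\begin{prop}\label{P:critical}
If some flat $F$ of corank two in $T$ is critical in both $\mcA_1$ and $\mcA_2$, then $\pi_1\mcM(\mcA)$ contains $\Z^{r(\mcA)+1}$.
\end{prop}
\begin{proof}
Choose flats $X_i\subseteq\mcA_i$ as in the definition, and let $Z_i$ be the flat spanned by $X_i\cup T$. Consider the glued sets
\[
\emptyset\subseteq F\subseteq X_1\subseteq X_1\cup X_2\subsetneq Z_1\cup Z_2\subseteq\mcA_1\cup Z_2\subseteq\mcA .
\]
Refine the first step by a maximal chain of flats of $T$. Each of the other weak inclusions enlarges a flat of one $\mcA_i$ without changing its intersection with $T$, and we refine it by a maximal chain of flats of that $\mcA_i$. All the new sets are glued. The number of strict steps is
\[
r(F)+\sum_{i=1}^2\bigl(r(X_i)-r(F)\bigr)+1+\sum_{i=1}^2\bigl(r(\mcA_i)-r(X_i)-1\bigr).
\]
This equals $r(\mcA_1)+r(\mcA_2)-r(T)+1$, which is at least $r(\mcA)+1$. Now apply Theorem \ref{T:glue}(b).
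\end{proof}

\begin{lemma}\label{L:pullback}
Suppose that $\mcA_1$ and $\mcA_2$ are $K(\pi,1)$, that $T$ spans $\spn{\mcA_1}\cap\spn{\mcA_2}$, and that $T$ is modular in $\mcA_2$. Then $\mcA$ is $K(\pi,1)$.
\end{lemma}
\begin{proof}
Here $M_0=\mcM(T)$, which is aspherical by \ref{f:local}. By \ref{f:bundle}, the map $M_2\to M_0$ is a fibre bundle, and the long exact homotopy sequence shows that its fibre is aspherical. By \eqref{E:fibre}, the map $M\to M_1$ is a bundle with the same fibre. So $M$ is aspherical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ranktwo}]
The conditions are sufficient by Lemma \ref{L:pullback}. Conversely, suppose $\mcA$ is $K(\pi,1)$. Then (a) holds by \ref{f:local}. Refining $\emptyset\subseteq T\subseteq\mcA_1\subseteq\mcA$ as above gives a chain of glued sets with $r(\mcA_1)+r(\mcA_2)-r(T)$ strict steps. This number is at most $r(\mcA)$, which proves (b). If (c) failed, then $T$ would have rank two and the empty flat would be critical on both sides. This contradicts Proposition \ref{P:critical} and \ref{f:dim}.
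\end{proof}

\section{Critical flats of Coxeter arrangements}\label{S:critical}

Let $T$ be a flat of $\mcB$. By a \emph{difference} we mean a nonzero form $\kappa\in\spn{\alpha,\beta}\cap\spn{T}$, where $\alpha,\beta\in\mcB\setminus T$.

\begin{lemma}\label{L:test}
Let $F$ be a flat of corank two in $T$, and let $\kappa$ be a difference. Suppose that, modulo $\spn{F}$, the form $\kappa$ is nonzero and is not a multiple of any element of $T$. Then $F$ is critical in $\mcB$.
\end{lemma}
\begin{proof}
Let $X$ be the flat spanned by $F\cup\{\alpha,\beta\}$. Then $\spn{X}=\spn{F,\kappa,\alpha}$. Since $\alpha\notin\spn{T}$, we have $\spn{X}\cap\spn{T}=\spn{F,\kappa}$. By hypothesis this space is larger than $\spn{F}$ and contains no element of $T\setminus F$.
\end{proof}

One case of this test will be used several times. Suppose $T$ is a root system, and $\kappa$ has coefficients of strictly opposite signs on two simple roots. Then the remaining simple roots span a critical flat, because no root has coefficients of both signs.

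\begin{prop}\label{P:coxeter}
Let $T$ be a proper irreducible flat of rank at least two in an irreducible Coxeter arrangement $\mcB$. Suppose $(T,\mcB)$ is not fibred. Then the following flats of corank two in $T$ are critical in $\mcB$:
\begin{enumerate}[(a)]
\item all of them, if $T$ has rank two or has type $A$, $B$ or $H_3$;
\item those lying in exactly three coatoms of $T$, if $T$ has type $D_k$ with $k\ge4$;
\item those of type $A_1\times A_{k-3}$, if $T$ has type $E_k$ with $k=6,7$.
\end{enumerate}
\end{prop}

These cases exhaust the possibilities for $T$. In each case the listed set of flats is nonempty and depends only on $T$, not on $\mcB$ or on the embedding.

\begin{proof}
We may assume that $T=R_J$ for a connected subset $J$ of the diagram of $\mcB$. The group $W_J$ permutes the differences and the critical flats. We go through the possible types.

\emph{Case 1: $\mcB$ has type $B_n$.} Then $T=\{x_i-x_j:1\le i<j\le k+1\}$, and a flat of corank two is a partition of the indices into three blocks. Choose $a,b,c$ in different blocks. The roots $x_a+x_b$ and $x_c$ give the difference $x_a+x_b-2x_c$. Modulo the flat this is $y_1+y_2-2y_3$, while the remaining elements of $T$ become the forms $y_i-y_j$. So Lemma \ref{L:test} applies.

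From now on, $\mcB$ is of neither type $A$ nor type $B$.

\emph{Case 2: $T$ has rank two.} By \ref{f:cox}, the flat $T$ is not modular, so the empty flat is critical.

\emph{Case 3: $T$ has type $A_k$ with $k\ge3$, and $\mcB$ has type $D$ or $E$.} Write $T=\{x_i-x_j\}$. We claim that $x_a+x_b-x_c-x_d$ is a difference for all distinct $a,b,c,d$. By symmetry it is enough to find one such form.

Suppose the branch node of $\mcB$ is an interior node of $J$, and let $s$ be its neighbour outside $J$. Let $\beta$ be the highest root of the subsystem $D_4$ centred at the branch node. Then $\beta-\alpha_s$ is a difference of the required shape. Otherwise, $J$ lies in the union of one arm and the branch node. Then $T$ lies among the roots $x_i-x_j$ of a standard subsystem of type $D$, and we use its roots $x_a+x_b$ and $x_c+x_d$. This proves the claim.

Given a partition of the $k+1\ge4$ indices into three blocks, choose $c,d$ in one block and $a,b$ in the other two. The difference again becomes $y_1+y_2-2y_3$.

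\emph{Case 4: $T$ has type $B_3$ and $\mcB$ has type $F_4$.} Using the symmetry of the Coxeter diagram, we may take $T$ to consist of the roots in the variables $x_1,x_2,x_3$. The forms $x_4+x_1$ and $x_4-x_1+x_2+x_3$ give the difference $2x_1-x_2-x_3$. The two $W_J$-orbits of flats of corank two are represented by $\{x_3\}$ and $\{x_1+x_2\}$. Modulo these flats, the difference becomes $2x_1-x_2$ and $3x_1-x_3$. In both cases $T$ becomes the standard arrangement of type $B_2$, so Lemma \ref{L:test} applies.

\emph{Case 5: $T$ has type $A_3$ or $H_3$, and $\mcB$ has type $H_4$.} The exponents of $T$ are $1,2,3$ or $1,5,9$, and those of $\mcB$ are $1,11,19,29$. By \ref{f:coatom}, the coatom $T$ is not modular, and there is a real difference $\kappa$ that is not a multiple of a root. Its kernel passes through the interior of some chamber of $T$. So $\kappa$ has coefficients of both signs on the simple roots of that chamber, and some flat of rank one is critical. All flats of rank one in $T$ are conjugate.

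\emph{Case 6: $T$ has type $D_k$, $E_6$ or $E_7$.} Choose a node $s\notin J$ adjacent to $J$. It extends one arm of $J$. Let $a$ and $b$ be the neighbours of the branch node on the other two arms. The extended arm, the branch node, $a$ and $b$ form a diagram of type $D_m$. In standard coordinates $z_1,\ldots,z_m$ for it, the roots $\alpha_s=z_1-z_2$ and $z_1+z_2$ lie outside $T$. They give the difference $2z_2$, which is conjugate under $W_J$ to $2z_m=\pm(\alpha_a-\alpha_b)$. Hence $\alpha_a-\alpha_b$ is a difference, and $R_{J\setminus\{a,b\}}$ is critical.

If $T$ has type $E_k$, this flat has type $A_1\times A_{k-3}$. The flats of that type form a single orbit \cite[Appendix C]{OT92}, which proves (c).

Finally let $T=\{x_i\pm x_j\}$ have type $D_k$. The restriction of $T$ to a flat of corank two is of type $B_2$, unless the flat is conjugate to
\[
F=\{x_i-x_j: i<j<k\}.
\]
Modulo $\spn{F}$, write $y=x_1=\cdots=x_{k-1}$. Then $T\setminus F$ gives the three forms $y$ and $y\pm x_k$. So for (b) we must show that $F$ is critical. If $s$ extends the long arm, or if $k=4$, then $R_{J\setminus\{a,b\}}$ is conjugate to $F$. If $k\ge5$ and $s$ extends a short arm, then $\alpha_a-\alpha_b$ is conjugate to $x_1+x_2+x_3+x_k$. Modulo $\spn{F}$ this is $3y+x_k$, and Lemma \ref{L:test} applies.
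\end{proof}

We also need to carry critical flats across fibred pairs. A \emph{frame} in an arrangement $T$ of type $A$ is a flat of type $A_2$, and a frame in an arrangement $T$ of type $B$ is a flat of type $B_2$. A \emph{complement} of a frame $L$ is a flat $F$ of $T$ with $\spn{F}\oplus\spn{L}=\spn{T}$. Every frame has a complement. If $T$ is a flat of $\mcA'$, we say that $T$ \emph{has a critical frame in $\mcA'$} if there is a frame of $T$ whose complements are all critical in $\mcA'$.

\begin{lemma}\label{L:transport}
Let $\mcA'$ and $\mcB$ be flats of $\mcA''$. Let $T=\mcA'\cap\mcB$, and assume that $\spn{T}=\spn{\mcA'}\cap\spn{\mcB}$. Suppose that $(T,\mcB)$ and $(T',\mcB)$ are fibred pairs, where $T$ and $T'$ have rank at least two. If $T$ has a critical frame in $\mcA'$, then $T'$ has a critical frame in $\mcA''$.
\end{lemma}
\begin{proof}
Use standard coordinates $x_i$ for $\mcB$. Then $T$, $T'$ and all frames correspond to sets of indices. A frame has three indices in type $A$ and two in type $B$. A flat of corank two consists of the forms killed by a substitution
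\[
x_i\mapsto\text{one of }y_1,y_2,y_3\quad(\text{type }A),\qquad
x_i\mapsto\text{one of }0,\pm y_1,\pm y_2\quad(\text{type }B).
\]
It is a complement of a frame exactly when the indices of the frame receive distinct variables, up to sign.

Let $L\subseteq T$ be a critical frame. Choose a frame $L'\subseteq T'$ whose indices include all the indices of $L$ that belong to $T'$. Let $F'$ be any complement of $L'$ in $T'$. Its substitution extends to $\mcB$ in such a way that the indices of $L$ receive distinct variables. Let $F_{\mcB}$ be the resulting flat of $\mcB$. Then $F=F_{\mcB}\cap T$ is a complement of $L$ in $T$, and the maps
\[
\spn{T}/\spn{F}\longrightarrow\spn{\mcB}/\spn{F_{\mcB}}\longleftarrow\spn{T'}/\spn{F'}
\]
are isomorphisms. Under them, both $T\setminus F$ and $T'\setminus F'$ give the full arrangement of type $A_2$ or $B_2$ in the variables $y_i$.

Since $F$ is critical, there is a flat $X$ of $\mcA'$ with $X\cap T=F$ and $\spn{X}\cap\spn{T}=\spn{F,\kappa}$, where $\kappa\notin\spn{F}$. The image of $\kappa$ does not belong to the rank two arrangement just described. Let $X'$ be the flat of $\mcA''$ spanned by $X\cup F_{\mcB}$. Then
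\[
\spn{X'}\cap\spn{\mcB}=\spn{F_{\mcB}}+\bigl(\spn{X}\cap\spn{T}\bigr)=\spn{F_{\mcB},\kappa}.
\]
It follows that $X'\cap T'=F'$ and $\spn{X'}\cap\spn{T'}\neq\spn{F'}$. So $F'$ is critical.
\end{proof}

\section{Proofs of the classifications}\label{S:proof}

\subsection{Trees of Coxeter arrangements}
Deleting an edge $e$ splits the tree into two halves. We call the unions of the $\mcB_v$ over the two halves the \emph{sides} of $e$. The rank of the union over any subtree is at most $\sum r(\mcB_v)-\sum r(T_e)$, with the sums taken over that subtree. So Definition \ref{D:tree}(c) forces the spans of the two sides to meet exactly in $\spn{T_e}$. Since $T_e$ is a flat, both sides are flats, and their intersection is $T_e$. Each side is again a tree of Coxeter arrangements.

\begin{proof}[Proof of Theorem \ref{T:tree}]
In a fibred pair $(T,\mcB)$, the flat $T$ is modular. Therefore (c) implies (a), by \ref{f:cox} and repeated use of Lemma \ref{L:pullback}, starting from $\mcB_o$. That (a) implies (b) is \ref{f:dim}. We suppose that (c) fails, and show that (b) fails.

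To each pair $(T_e,\mcB_v)$ that is not fibred, where $v$ is an end of $e$, attach the half of the tree cut off by $e$ that contains $v$. A vertex $o$ satisfies (c) exactly when it lies in all of these halves. Pairwise intersecting subtrees of a tree have a common vertex, so two of the halves must be disjoint. Hence there is a path $v_0,\ldots,v_m$ with $m\ge1$ whose two end pairs are not fibred. Writing $\mcB_j=\mcB_{v_j}$ and $T_j=\mcB_{j-1}\cap\mcB_j$, these end pairs are $(T_1,\mcB_0)$ and $(T_m,\mcB_m)$. Choose such a path with $m$ minimal. Then $(T_j,\mcB_j)$ and $(T_{j+1},\mcB_j)$ are fibred for $0<j<m$.

By Proposition \ref{P:critical}, it suffices to find a flat of $T_m$ that is critical in both sides of the last edge. If $m=1$, any flat listed in Proposition \ref{P:coxeter} will do.

If $m\ge2$, then the $T_j$ all have type $A$ or all have type $B$. Let $\mcA^{(j)}$ be the side of the $j$th edge that contains $\mcB_0$. By Proposition \ref{P:coxeter}(a), the flat $T_1$ has a critical frame in $\mcA^{(1)}$. By Lemma \ref{L:transport} and induction, $T_j$ has a critical frame in $\mcA^{(j)}$ for all $j$. In particular, some flat of $T_m$ is critical in $\mcA^{(m)}$. By Proposition \ref{P:coxeter}(a) again, this flat is also critical in $\mcB_m$, and hence in the other side.
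\end{proof}

\begin{proof}[Proof of Corollary \ref{C:infinite}]
Put $u_1=w_{I_1}$ and $u_{j+1}=u_jv_j$, where $v_j=w_{K_j}w_{I_{j+1}}$. Assume inductively that $u_j$ has support $I_1\cup\cdots\cup I_j$, and that all elements of $I_j$ are right descents of $u_j$. The element $v_j$ is the longest minimal right coset representative for $W_{K_j}$ in $W_{I_{j+1}}$. Since $S(u_j)\cap I_{j+1}=K_j\subseteq I_j$, the product $u_jv_j$ is a BP decomposition with respect to $S(u_j)$. Lengths also add in $u_{j+1}=(u_jw_{K_j})\,w_{I_{j+1}}$, so the induction continues. We obtain
\[
P_w=\prod_jP_{w_{I_j}}\Big/\prod_jP_{w_{K_j}},
\]
which is palindromic.

The inversions of $u_{j+1}$ are those of $u_j$ together with $u_j(R^+_{I_{j+1}}\setminus R_{K_j})$. Also $u_{j+1}R_{I_{j+1}}=u_jR_{I_{j+1}}$. Thus, up to signs, $\mcI(w)$ is the union of the flats $\mcB_j=u_jR_{I_j}$, and $\mcB_j\cap\mcB_{j+1}=u_jR_{K_j}$. Its rank is $|S(w)|=\sum|I_j|-\sum|K_j|$. So $\mcI(w)$ is a tree of Coxeter arrangements whose tree is a path, and Theorem \ref{T:tree} applies.
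\end{proof}

\subsection{Rationally smooth elements}

\begin{lemma}\label{L:pattern}
\begin{enumerate}[(a)]
\item $\mcI(w_{kl})$ is linearly isomorphic to $R_{S_l}\cup R_{J_k}$.
\item Each $w_{kl}$ contains the pattern $(w_{65},E_6)$.
\item An element contains $(w_{65},E_6)$ if and only if its inverse does.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $w_{J_l}w_{S_l}$ takes the pair $(R^+,w_{kl}R^+)$ to the pair
\begin{equation}\label{E:pair}
\bigl(w_{J_l}w_{S_l}R^+,\ w_{J_k}R^+\bigr).
\end{equation}
The first system in \eqref{E:pair} is obtained from $R^+$ by negating the roots in $R_{S_l}\setminus R_{J_l}$. The second is obtained by negating those in $R_{J_k}$. Since $S_l\cap J_k=J_l$, the two systems differ exactly on $R_{S_l}\cup R_{J_k}$. This proves (a).

Let $\beta=\alpha_6+\cdots+\alpha_{l+1}$, and let $U$ be the span of $\alpha_1,\ldots,\alpha_5,\beta$. The element $s_{l+1}\cdots s_7$, which is trivial when $l=5$, fixes $\alpha_1,\ldots,\alpha_5$ and takes $\alpha_6$ to $\beta$. Therefore $R\cap U$ has type $E_6$, with simple roots $\alpha_1,\ldots,\alpha_5,\beta$. Furthermore,
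\[
U\cap V_{S_l}=V_{S_5},\qquad U\cap V_{J_l}=V_{J_5},\qquad U\cap V_{J_k}=V_{J_5}+\mathbb{R}\beta .
\]
So the restriction of \eqref{E:pair} to $U$ is the pair \eqref{E:pair} for $(k,l)=(6,5)$. This proves (b).

Inverting an element exchanges its two positive systems, up to the action of the Weyl group. So $w$ contains $w_{65}$ if and only if $w^{-1}$ contains $w_{65}^{-1}$. The diagram automorphism of $E_6$ exchanges $S_5$ and $J_6$ and preserves $J_5$. Hence it takes $w_{65}$ to $w_{65}^{-1}$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:pattern}(a), the arrangement $\mcI(w_{65})$ is a tree with two vertices of type $D_5$, glued along a flat of type $D_4$. Neither pair is fibred, so by Theorem \ref{T:tree} it is not $K(\pi,1)$. By \ref{f:local}, (a) implies (b).

We prove that (b) implies (c) by induction on length. Suppose first that $w$ has a chain BP decomposition $w=uv$ or $w=vu$. Then $u$ is a pattern of $w$, or $u^{-1}$ is a pattern of $w^{-1}$. Thus $u$ is rationally smooth, and it avoids $(w_{65},E_6)$ by Lemma \ref{L:pattern}(c). By induction $u$ reduces to a longest element, and so does $w$.

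Suppose next that $w$ has no chain BP decomposition. Write $w$ as a product of commuting factors, one for each connected component of $S(w)$. Each factor is a pattern of $w$. No factor has a chain BP decomposition, since this would give one for $w$. By Theorem \ref{T:slofstra}(b) and Lemma \ref{L:pattern}, each factor is a longest element. Hence $w=w_{S(w)}$.

Finally, (c) implies (a). The arrangement of a longest element is $K(\pi,1)$ by \ref{f:cox}. If $w$ has a chain BP decomposition, we may assume it is a left decomposition $w=uv$, after replacing $w$ by $w^{-1}$ if necessary. By Theorem \ref{T:slofstra}(a) and \ref{f:bundle}, the space $\mcM(\mcI(w))$ is a bundle over $\mcM(\mcI(u))$ whose fibre is a punctured line. So it is aspherical whenever the base is.
\end{proof}

\section{Further directions}\label{S:further}

Some singular Schubert varieties have aspherical inversion arrangements; the permutation $4231$, whose inversion graph is chordal, is an example. By \ref{f:local}, asphericity of $\mcI(w)$ passes to patterns. Freeness is characterized by patterns of rank at most four \cite{Sl16}, while Example \ref{Ex:E6} shows that asphericity requires a pattern of rank six.

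\begin{problem}
Find all the minimal patterns $w$ for which $\mcI(w)$ is not $K(\pi,1)$.
\end{problem}

In infinite type, Corollary \ref{C:infinite} covers only some rationally smooth elements. Others need not have a BP decomposition with respect to any maximal parabolic subgroup \cite{GG25}, and we have not determined which of their arrangements are aspherical.

Finally, in Theorems \ref{T:ranktwo} and \ref{T:tree}, every aspherical gluing is explained by a fibration. We do not know whether this always happens.

\begin{question}
Suppose a $K(\pi,1)$ arrangement is the union of two proper flats. Can it always be written as the union of two proper flats, one of which is modular?
\end{question}

\end{document}
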